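\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\overline{\mathbb E}}
\newcommand{\bP}{\overline{\mathbb P}{}^N}
\newcommand{\W}{\mathcal W_1}
\newcommand{\sg}[1]{\|#1\|_{\psi_2}}

\begin{document}


\title[Bernstein's inequality for interacting particle systems]{Bernstein's inequality for interacting particle systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bernstein inequality of Della Maestra and Hoffmann for the empirical measure of $N$ diffusions in mean-field interaction. One application of It\^o's formula, with an exponent that decreases in time, bounds the likelihood ratio with respect to independent particles in $L^p$, for some $p>1$ and uniformly in $N$. The exponential moment needed for this step comes from resampling one particle at a time. The proof covers all the cases of the original theorem. It uses one derivative of the drift in the measure variable in every dimension $d\ge2$, where the original uses at least $\max(2,d/2)$. As an application, we recover the oracle inequalities for kernel estimators of the density and of the drift.
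\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting}
Fix a horizon $T>0$ and let $N$ particles move in $\R^d$ according to
\begin{equation}\label{eq:system}
dX_t^i=b(t,X_t^i,\mu_t^N)\,dt+\sigma(t,X_t^i)\,dB_t^i,\qquad \mu_t^N=N^{-1}\sum_{j=1}^N\delta_{X_t^j},
\end{equation}
with independent Brownian motions $B^i$ and initial law $\mu_0^{\otimes N}$. For large $N$, each particle behaves like the solution of the McKean--Vlasov equation
\begin{equation}\label{eq:limit}
dX_t=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t)\,d\overline B_t,\qquad \mu_t=\mathcal L(X_t),
\end{equation}
whose marginals $\mu_t$ solve the associated nonlinear Fokker--Planck equation. Given a probability measure $\rho$ on $[0,T]$, we study the deviations of
$$\nu^N(dt,dy)=\mu_t^N(dy)\rho(dt)\quad\text{from}\quad\nu(dt,dy)=\mu_t(dy)\rho(dt).$$

\subsection{Motivation}
Della Maestra and Hoffmann \cite[Theorem 18]{DMH} showed that $\int\phi\,d(\nu^N-\nu)$ obeys Bernstein's inequality for every bounded $\phi$, as if the particles were independent. No smoothness of $\phi$ is required, so the bound applies to kernels with a small bandwidth. Their theory of adaptive estimation rests on this result.

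Their proof compares the law $\PP^N$ of \eqref{eq:system} with the law $\bP$ of $N$ independent copies of \eqref{eq:limit}, in two stages. First, the error made in the drift is expanded to an order $k\ge d/2$ in the measure variable. The terms of the expansion are bounded by an induction on moments of $U$-statistic type. The remainder is bounded through a product representation of the $k$-th derivative and the Wasserstein deviation estimates of Fournier and Guillin \cite{FG}. Second, following G\"artner \cite{Ga} and Lacker \cite{La}, time is cut into short intervals. Novikov's criterion is checked on each of them, and the Cauchy--Schwarz inequality is iterated along the subdivision.

As far as we know, this is still the method of reference. Fonte Sanchez and Hoffmann \cite{FH} adapt it to kinetic models with drifts that are linear in the measure, Belomestny {\it et al.} \cite{BPZ} use its change of measure, and the assumption on high derivatives reappears in Hoffmann and Liu \cite{HL}. Related comparisons between the two systems are known. Hao {\it et al.} \cite{HZZ} and Nash {\it et al.} \cite{NPK} bound the relative entropy uniformly in $N$, but such a bound alone does not transfer exponential tails. Hess-Childs and Rowan \cite{HR} obtain $\chi^2$ estimates for time marginals, and Zhang \cite{Zh} obtains R\'enyi estimates at stationarity.

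\subsection{Results and organisation of the paper}
Section \ref{sec:model} lists the assumptions. In Section \ref{sec:conc} we state Bernstein's inequality (Theorem \ref{thm:main}) and prove it. Each of the two stages above is replaced by an elementary lemma.

The first stage is replaced by Lemma \ref{lem:func}, which treats the fluctuation and the bias of $b(t,x,\mu_t^N)$ separately. The fluctuation is sub-Gaussian at scale $N^{-1/2}$ in any dimension, because moving one particle by $u$ moves $\mu_t^N$ by at most $|u|/N$. Smoothness is needed only for the bias, where exchanging one particle with an independent copy gives the order $N^{-1}$ from a single derivative.

The second stage is replaced by Lemma \ref{lem:ito}. If $Z_t$ is the likelihood ratio, we apply It\^o's formula to $Z_t^{p(t)}$ for a decreasing exponent $p(t)$. The term produced by $p'(t)$ absorbs the It\^o correction pathwise. This gives at once the martingale property of $Z$ and an $L^p$ bound on the whole of $[0,T]$. H\"older's inequality then finishes the proof.

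The ingredients have precedents. Differentiating along a moving exponent is the device of Gross \cite{Gr}. The martingale property in Lemma \ref{lem:ito} is a classical criterion \cite[Section 6.2]{LS}, and exponential moments under the product law are the usual input of the entropy method of Jabin and Wang \cite{JW}, see also \cite{HZZ}. Our fluctuation bound is McDiarmid's argument in the unbounded form of Kontorovich \cite{Ko}. Dimension-free bounds for smooth functionals of an empirical measure appear in Delarue {\it et al.} \cite{DLR}, Chassagneux {\it et al.} \cite{CST} and Chen {\it et al.} \cite[Lemma B.1]{CLRW}. Jabir \cite{Ja} combines a leave-one-out bound of this kind with Girsanov's theorem. Our contribution is the resulting proof, together with the weaker assumption that it allows. Apart from basic stochastic calculus, it relies only on the equivalent definitions of a sub-Gaussian variable and on Bernstein's inequality for independent variables.

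Section \ref{sec:oracle} is not needed for Theorem \ref{thm:main}. It derives the two oracle inequalities \cite[Theorems 7 and 9]{DMH} by a single argument. We do not revisit the minimax theory or the deconvolution estimator of \cite{DMH}. A standard moment bound is proved in the Appendix.

\section{Model assumptions}\label{sec:model}

\subsection{Notation}
The set $\mathcal P_1$ of probability measures on $\R^d$ with a first moment carries the Wasserstein distance $\W$. All functions are Borel. For a random vector $U$, let
$$\sg U=\inf\big\{s>0:\ \E\exp(|U|^2/s^2)\le2\big\}.$$
This is a norm, it is monotone in $|U|$, and $\E|U|\le\sg U$. For real $U$, the following properties are equivalent up to multiplying $s$ by an absolute constant, see \cite[Proposition 2.5.2]{Ve}:
\begin{itemize}
\item[(a)] $\sg U\le s$;
\item[(b)] $\PP(|U|\ge u)\le2e^{-u^2/s^2}$ for all $u\ge0$;
\item[(c)] (when $\E U=0$) $\E e^{\lambda U}\le e^{\lambda^2s^2}$ for all $\lambda\in\R$.
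\end{itemize}

\subsection{Assumptions}
\begin{assumption}\label{ass:init}
There are $\gamma_0>0$ and $\gamma_1\ge1$ with $\int e^{\gamma_0|x|^2}\mu_0(dx)\le\gamma_1$.
\end{assumption}

\begin{assumption}\label{ass:sigma}
The $d\times d$ matrix $\sigma(t,x)$ is Lipschitz in $x$, uniformly in $t$, and $\sigma_-^2\mathrm{Id}\le\sigma\sigma^\top\le\sigma_+^2\mathrm{Id}$ for some $\sigma_\pm>0$.
\end{assumption}

A map $f:\mathcal P_1\to\R^d$ has linear derivative $\delta_\mu f:\R^d\times\mathcal P_1\to\R^d$ if
\begin{equation}\label{eq:deriv}
f(\mu')-f(\mu)=\int_0^1\int_{\R^d}\delta_\mu f\big(y,(1-s)\mu+s\mu'\big)(\mu'-\mu)(dy)\,ds
\end{equation}
for all $\mu,\mu'$. We then write $\Delta f(y,y',\mu)=\delta_\mu f(y,\mu)-\delta_\mu f(y',\mu)$.

\begin{assumption}\label{ass:b}
We have $b_0=\sup_t|b(t,0,\delta_0)|<\infty$ and, for some $L>0$,
\begin{equation}\label{eq:lip}
|b(t,x',\mu')-b(t,x,\mu)|\le L\big(|x'-x|+\W(\mu',\mu)\big).
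\end{equation}
If $d\ge2$, each map $f=b(t,x,\cdot)$ has in addition a linear derivative such that $|\Delta f(y,y',\mu)|\le L|y-y'|$ and
\begin{equation}\label{eq:smooth}
|\Delta f(y,y',\mu')-\Delta f(y,y',\mu)|\le L(1+|y-y'|)\,\W(\mu',\mu).
\end{equation}
\end{assumption}

\begin{rk}\label{rk:cases}
Assumptions \ref{ass:init} and \ref{ass:sigma} are those of \cite{DMH}. Assumption \ref{ass:b} holds in each of the three cases of \cite[Assumption 4]{DMH}.

{\bf 1)} Case (i) is \eqref{eq:lip} with $d=1$.

{\bf 2)} Case (ii) requires \eqref{eq:lip} and $k$ linear derivatives. By \cite[Definition 3]{DMH}, the first of them satisfies $|\delta_\mu f(y',\mu')-\delta_\mu f(y,\mu)|\le C(|y'-y|+\W(\mu',\mu))$. Both of our conditions on $\Delta f$ follow as soon as $L\ge2C$. As in \cite{DMH}, the constant $C$ is uniform in $(t,x)$ and enters the final estimate. The higher derivatives and their product representation are not used.

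{\bf 3)} Case (iii) is $b(t,x,\mu)=\int\widetilde b(t,x,y)\mu(dy)$ with $\widetilde b$ Lipschitz in $(x,y)$. Then \eqref{eq:lip} holds by Kantorovich duality. Moreover $\delta_\mu f(y,\mu)=\widetilde b(t,x,y)$, so the left-hand side of \eqref{eq:smooth} vanishes.
\end{rk}

The coefficients being Lipschitz, \eqref{eq:system} and \eqref{eq:limit} have solutions that are unique in law, and $t\mapsto\mu_t$ is continuous in $\mathcal P_1$, see \cite{CD}. We regard $\PP^N$ and $\bP$ as measures on $\mathcal C([0,T],(\R^d)^N)$, with canonical process $(X^1,\dots,X^N)$, and write $\bE$ for the expectation under $\bP$. Put
$$\mathfrak b=(\gamma_0,\gamma_1,b_0,L,\sigma_\pm,T,d).$$
Outside Section \ref{sec:oracle}, the symbol $\lesssim$ hides a factor that depends on $\mathfrak b$ alone.

\section{The concentration inequality}\label{sec:conc}

\subsection{A Bernstein inequality}

\begin{thm}\label{thm:main}
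Grant Assumptions \ref{ass:init}, \ref{ass:sigma} and \ref{ass:b}. There is $\kappa_2>0$, depending only on $\mathfrak b$, such that
$$\PP^N\Big(\int_{[0,T]\times\R^d}\phi\,d(\nu^N-\nu)\ge x\Big)\le3\exp\Big(-\kappa_2\frac{Nx^2}{|\phi|_{L^2(\nu)}^2+|\phi|_\infty x}\Big)$$
for all $N\ge1$, all probability measures $\rho$ on $[0,T]$, all bounded $\phi:[0,T]\times\R^d\to\R$ and all $x\ge0$ (with the convention $0/0=0$).
\end{thm}

Some remarks: {\bf 1)} By Remark \ref{rk:cases}, this contains \cite[Theorem 18]{DMH}, with the prefactor $\kappa_1=3$. {\bf 2)} The proof shows that $d\PP^N/d\bP$ is bounded in $L^p(\bP)$ uniformly in $N$, for some $p>1$. Hence any exponential bound for the independent system passes to the interacting one, see \eqref{eq:transfer}. {\bf 3)} In general $p$ has to approach $1$ as $T$ grows. Take $d=1$, $\sigma=1$, $\mu_0=\delta_0$ and $b(t,x,\mu)=\int y\,\mu(dy)$. Then $N^{-1/2}\sum_iX_T^i$ is a centred Gaussian variable, of variance $(e^{2T}-1)/2$ under $\PP^N$ and $T$ under $\bP$. Comparing tails in \eqref{eq:transfer} forces $1-1/p\le2T/(e^{2T}-1)$.

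\subsection{Preparation for the proof of Theorem \ref{thm:main}}
Under $\bP$, the processes
$$\overline B^i_t=\int_0^t\sigma(s,X_s^i)^{-1}\big(dX_s^i-b(s,X_s^i,\mu_s)ds\big)$$
are independent Brownian motions. Set
$$\xi_t^i=b(t,X_t^i,\mu_t^N)-b(t,X_t^i,\mu_t),\qquad\Gamma_t^N=\sum_{i=1}^N\big|\sigma(t,X_t^i)^{-1}\xi_t^i\big|^2.$$
The next estimate concerns $N$ independent points at a fixed time. It is proved in Section \ref{sec:proofprop}.

\begin{prop}\label{prop:exp}
There is $a>0$, depending only on $\mathfrak b$, such that $\bE\exp(a\Gamma_t^N)\le2$ for all $N\ge1$ and $t\in[0,T]$.
\end{prop}

A bound of this form controls the stochastic exponential over any finite horizon, however small $a$ is.

\begin{lem}\label{lem:ito}
Let $M$ be a continuous local martingale with $M_0=0$ and $\langle M\rangle_t=\int_0^t\Gamma_s\,ds$, where $\Gamma\ge0$. Suppose that $\E e^{a\Gamma_t}\le2$ for some $a>0$ and all $t\in[0,T]$. Then $Z=\exp(M-\frac12\langle M\rangle)$ satisfies
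$$\E Z_T=1\quad\text{and}\quad\E Z_T^{\,p}\le3\quad\text{for }p=1+e^{-2T/a}.$$
\end{lem}

\begin{proof}
Let $p_t=1+e^{-2t/a}\in(1,2]$, so that $\frac12p_t(p_t-1)\le p_t-1=\frac a2|p_t'|$. By It\^o's formula, $U_t=Z_t^{p_t}$ satisfies
$$dU_t=p_tU_t\,dM_t+U_t\Big(\tfrac12p_t(p_t-1)\Gamma_t-|p_t'|\log Z_t\Big)dt.$$
Use the inequality $e^x(y-x)\le e^y$ with $x=p_t\log Z_t$ and $y=ap_t\Gamma_t/2$. It shows that the drift of $U$ is at most
$$|p_t'|\,U_t\Big(\frac a2\Gamma_t-\log Z_t\Big)=\frac{|p_t'|}{p_t}\,e^x(y-x)\le|p_t'|\,e^{a\Gamma_t}.$$
Stopping at $\tau_n=T\wedge\inf\{t:|M_t|+\langle M\rangle_t\ge n\}$ gives
$$\E U_{\tau_n}\le1+2\int_0^T|p_t'|\,dt\le3.$$
By Fatou's lemma, $\E Z_T^p=\E U_T\le3$. Since $p_{\tau_n}\ge p$, we also have $Z_{\tau_n}^p\le1+U_{\tau_n}$. The variables $Z_{\tau_n}$ are therefore uniformly integrable, and $\E Z_T=\lim_n\E Z_{\tau_n}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

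\noindent{\it Step 1: Change of measure.} Under $\bP$, the local martingale
$$M_t=\sum_{i=1}^N\int_0^t\big(\sigma(s,X_s^i)^{-1}\xi_s^i\big)^\top d\overline B_s^i$$
has bracket $\int_0^t\Gamma_s^Nds$. By Proposition \ref{prop:exp} and Lemma \ref{lem:ito}, its exponential $Z$ is a martingale and $\bE Z_T^p\le3$. By Girsanov's theorem, the canonical process solves \eqref{eq:system} under $Z_T\cdot\bP$, with the same initial law. Uniqueness in law gives $\PP^N=Z_T\cdot\bP$. H\"older's inequality now yields, for every event $\mathcal A$,
\begin{equation}\label{eq:transfer}
\PP^N(\mathcal A)\le3\,\bP(\mathcal A)^\theta,\qquad\theta=1-\frac1p=\frac1{1+e^{2T/a}}.
\end{equation}

\noindent{\it Step 2: Independent particles.} Under $\bP$, the variables $\int_0^T\phi(t,X_t^i)\rho(dt)$ are independent with mean $\int\phi\,d\nu$. They lie within $2|\phi|_\infty$ of this mean, and their variance is at most $|\phi|_{L^2(\nu)}^2$ by Jensen's inequality. Their average is $\int\phi\,d\nu^N$. The classical Bernstein inequality \cite[Chapter 2]{Ma} gives
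$$\bP\Big(\int\phi\,d(\nu^N-\nu)\ge x\Big)\le\exp\Big(-\frac{Nx^2}{2|\phi|_{L^2(\nu)}^2+\frac43|\phi|_\infty x}\Big).$$
Together with \eqref{eq:transfer}, this proves the theorem with $\kappa_2=\theta/2$.\qed

\subsection{Proof of Proposition \ref{prop:exp}}\label{sec:proofprop}

\subsubsection*{Preparation}
In this section all norms are taken under $\bP$. The first lemma is standard and is proved in the Appendix.

\begin{lem}\label{lem:moment}
We have $\sup_{t\le T}\sg{X_t^1}\lesssim1$.
\end{lem}

Fix $t$. Write $Y_i=X_t^i$, $m=\mu_t$ and $m^N=\mu_t^N$, so that $Y_1,\dots,Y_N$ are independent with law $m$. On an extension of the probability space, let $Y_0$ be one more independent draw from $m$. Let $\widetilde m^N$ be the empirical measure of $(Y_0,Y_2,\dots,Y_N)$. Then
\begin{equation}\label{eq:swap}
\W(m^N,\widetilde m^N)\le|Y_1-Y_0|/N.
\end{equation}

\begin{lem}\label{lem:func}
Uniformly in $t$ and $x$, we have $\sg{b(t,x,m^N)-b(t,x,m)}\lesssim N^{-1/2}$.
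\end{lem}

\begin{proof}
It is enough to treat one coordinate $f$ of $b(t,x,\cdot)$.

\smallskip
\noindent{\it Step 1: Fluctuation.} Write $f(m^N)-\bE f(m^N)=\sum_{j=1}^ND_j$, with
$$D_j=\bE[f(m^N)\,|\,Y_1,\dots,Y_j]-\bE[f(m^N)\,|\,Y_1,\dots,Y_{j-1}].$$
By \eqref{eq:lip}, $f(m^N)$ is an $(L/N)$-Lipschitz function of each $Y_j$. Hence
$$|D_j|\le\frac LN\int|Y_j-y|\,m(dy)\le\frac LN\big(|Y_j|+\bE|Y_1|\big).$$
Given $Y_1,\dots,Y_{j-1}$, the variable $D_j$ is thus centred, with $\psi_2$-norm $\lesssim N^{-1}$ by Lemma \ref{lem:moment}. By (c), $\bE[e^{\lambda D_j}\,|\,Y_1,\dots,Y_{j-1}]\le e^{C\lambda^2/N^2}$ for all $\lambda$, where $C=C(\mathfrak b)$. Successive conditioning gives $\bE e^{\lambda\sum_jD_j}\le e^{C\lambda^2/N}$, and so
$$\sg{f(m^N)-\bE f(m^N)}\lesssim N^{-1/2}.$$
It remains to show that $|\bE f(m^N)-f(m)|\lesssim N^{-1/2}$.

\smallskip
\noindent{\it Step 2: Bias for $d=1$.} Let $F^N$ and $F$ be the distribution functions of $m^N$ and $m$. We have $\W(m^N,m)=\int|F^N-F|$, and $F^N(y)$ has mean $F(y)$ and variance $F(y)(1-F(y))/N$. Therefore, by \eqref{eq:lip}, Lemma \ref{lem:moment} and (b),
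$$|\bE f(m^N)-f(m)|\le\frac L{\sqrt N}\int_\R\bP\big(|Y_1|\ge|y|\big)^{1/2}dy\lesssim N^{-1/2}.$$

\noindent{\it Step 3: Bias for $d\ge2$.} Let $m_s=(1-s)m+sm^N$ and $\widetilde m_s=(1-s)m+s\widetilde m^N$. By \eqref{eq:deriv},
$$f(m^N)-f(m)=\int_0^1\frac1N\sum_{i=1}^N\int\Delta f(Y_i,y,m_s)\,m(dy)\,ds.$$
The bound $|\Delta f(y,y',\cdot)|\le L|y-y'|$ allows us to take expectations. By symmetry in $i$,
$$\bE f(m^N)-f(m)=\int_0^1\bE\,\Delta f(Y_1,Y_0,m_s)\,ds.$$
Exchanging $Y_0$ and $Y_1$ preserves the joint law and turns $\Delta f(Y_1,Y_0,m_s)$ into $-\Delta f(Y_1,Y_0,\widetilde m_s)$. Averaging the two expressions, we get
$$\bE f(m^N)-f(m)=\frac12\int_0^1\bE\big[\Delta f(Y_1,Y_0,m_s)-\Delta f(Y_1,Y_0,\widetilde m_s)\big]ds.$$
Since $\W(m_s,\widetilde m_s)\le\W(m^N,\widetilde m^N)$, it follows from \eqref{eq:smooth} and \eqref{eq:swap} that
\[|\bE f(m^N)-f(m)|\le\frac L{2N}\,\bE\big[(1+|Y_1-Y_0|)\,|Y_1-Y_0|\big]\lesssim N^{-1}.\qedhere\]
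\end{proof}

\subsubsection*{Completion of the proof}
By \eqref{eq:lip} and \eqref{eq:swap},
$$|\xi_t^1|\le|b(t,Y_1,\widetilde m^N)-b(t,Y_1,m)|+L|Y_1-Y_0|/N.$$
The measure $\widetilde m^N$ has the law of $m^N$ and is independent of $Y_1$. So Lemma \ref{lem:func} applies to the first term conditionally on $Y_1$, with a constant that does not depend on $Y_1$. Lemma \ref{lem:moment} handles the second term. Hence $\sg{\xi_t^1}<C_1N^{-1/2}$ for some $C_1=C_1(\mathfrak b)$. Take $a=\sigma_-^2/C_1^2$. By convexity and exchangeability,
$$\bE e^{a\Gamma_t^N}\le\bE\exp\Big(\frac1N\sum_{i=1}^N\frac{N|\xi_t^i|^2}{C_1^2}\Big)\le\bE\exp\Big(\frac{N|\xi_t^1|^2}{C_1^2}\Big)\le2.$$
This proves Proposition \ref{prop:exp}.\qed

\section{Application to nonparametric oracle estimation}\label{sec:oracle}

\subsection{The estimators and their oracle inequalities}
We recall the estimators of \cite{DMH}. Fix $(t_0,x_0)\in(0,T]\times\R^d$. Let $H$ and $K$ be bounded kernels of integral one, with compact support in $(0,T)$ and in $\{|x|\le r\}$ respectively. Put $H_h=h^{-1}H(\cdot/h)$ and $K_h=h^{-d}K(\cdot/h)$. The density $\mu_t(x)$ and the product $\pi(t,x)=b(t,x,\mu_t)\mu_t(x)$ are estimated at $(t_0,x_0)$ by
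\begin{align*}
\widehat\mu_h&=\frac1N\sum_{i=1}^NK_h(x_0-X_{t_0}^i),&&0<h\le1,\\
\widehat\pi_h&=\frac1N\sum_{i=1}^N\int_0^TH_{h_1}(t_0-t)K_{h_2}(x_0-X_t^i)\,dX_t^i,&&h=(h_1,h_2)\in\big(0,\tfrac{t_0}{2T}\big]\times(0,1].
\end{align*}
To treat both together, let $(g,G,v_h,\varpi)$ stand for $(\mu,K,h^d,\varpi_1)$ or for $(\pi,H\otimes K,h_1h_2^d,\varpi_2)$, where $\varpi_1,\varpi_2>0$ are tuning constants. In each case, choose a set $\mathcal H_g$ of $O(N)$ bandwidths with $Nv_h\ge(\log N)^2$, and a total order $\preceq$ on it. The mean $g_h=\bE\,\widehat g_h$ is the kernel smoothing of $g$ at $(t_0,x_0)$. Define
\begin{gather*}
\mathcal B_h(g)=\max_{h'\preceq h}|g_{h'}-g(t_0,x_0)|,\qquad\mathsf V_h(g)=\varpi|G|_2^2\,\frac{\log N}{Nv_h},\\
\mathsf A_h(g)=\max_{h'\preceq h}\big\{|\widehat g_h-\widehat g_{h'}|^2-\mathsf V_h(g)-\mathsf V_{h'}(g)\big\}_+.
\end{gather*}
The rule of Goldenshluger and Lepski \cite{GL08,GL11} selects a minimiser $\widehat h$ of $\mathsf A_h(g)+\mathsf V_h(g)$ and returns $\widehat g_{\rm GL}=\widehat g_{\widehat h}$. The drift is estimated by $\widehat b_{\rm GL}=\widehat\pi_{\rm GL}/(\widehat\mu_{\rm GL}\vee\varpi_3)$, for a threshold $\varpi_3>0$.

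We use one classical fact about ordinary diffusions, see \cite[Theorem 1.1]{DM} and \cite[Theorem 1.2]{MPZ}. If $\sigma$ satisfies Assumption \ref{ass:sigma} and the drift is Lipschitz in space and bounded at the origin, uniformly in time, then the transition density from time $0$ to time $t\in(0,T]$ satisfies
$$C^{-1}t^{-d/2}e^{-C|x-\chi_t(z)|^2/t}\le q_t(z,x)\le Ct^{-d/2}e^{-|x-\chi_t(z)|^2/(Ct)},$$
where $\chi_t$ is the flow of the drift. Apply this to the drift $b(t,x,\mu_t)$, which qualifies by \eqref{eq:lip} and Lemma \ref{lem:moment}, and integrate against $\mu_0(dz)$. We obtain constants $\kappa_3,\kappa_4,\kappa_5>0$ such that
$$\kappa_4\le\mu_t(x)\le\kappa_3,\quad|b(t,x,\mu_t)|\le\kappa_5\qquad\text{for }t\in[t_0/2,t_0],\ |x-x_0|\le r.$$
In this section $\lesssim$ may also depend on these constants, on the kernels, on the $\varpi_i$ and on the constant in $\mathrm{Card}\,\mathcal H_g=O(N)$.

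\begin{cor}\label{cor:oracle}
Grant Assumptions \ref{ass:init}, \ref{ass:sigma} and \ref{ass:b}, let $N\ge3$, and write $\mathcal O(g)=\min_{h\in\mathcal H_g}(\mathcal B_h(g)^2+\mathsf V_h(g))$. If $\varpi_1\ge16\kappa_3/\kappa_2$, then
$$\E_{\PP^N}|\widehat\mu_{\rm GL}-\mu_{t_0}(x_0)|^2\lesssim\mathcal O(\mu).$$
If also $\varpi_2\ge64d\kappa_3\max(T\kappa_5^2,2\sigma_+^2)/\kappa_2$ and $\varpi_3\le\kappa_4$, then
$$\E_{\PP^N}|\widehat b_{\rm GL}-b(t_0,x_0,\mu_{t_0})|^2\lesssim\mathcal O(\mu)+\mathcal O(\pi).$$
\end{cor}

Two remarks: {\bf 1)} For large $N$, the grids of \cite{DMH} are admissible here. The calibration of $\varpi_2$ given there implies ours once the upper bound $\kappa_5$ is taken so large that $T\kappa_5^2\ge\sigma_+^2$. {\bf 2)} The restriction $h_1\le(\log N)^{-2}$ of \cite{DMH} is not needed. It served to control a term involving $\xi_t^i$. That term does not arise if $\widehat\pi_h$ is decomposed under $\bP$ and \eqref{eq:transfer} is applied afterwards.

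\subsection{Proof of Corollary \ref{cor:oracle}}

\noindent{\it Step 1: Deviations.} Let $n=Nv_h$. We claim that, for some constant $c>0$ and all $u>0$,
\begin{equation}\label{eq:dev}
\PP^N(|\widehat g_h-g_h|\ge u)\lesssim\exp\Big(-\frac{8nu^2}{\varpi|G|_2^2}\Big)+e^{-cnu}.
\end{equation}
For $g=\mu$, apply Theorem \ref{thm:main} with $\rho=\delta_{t_0}$ and $\phi=\pm K_h(x_0-\cdot)$. We have $|\phi|_{L^2(\nu)}^2\le\kappa_3|G|_2^2/v_h$ and $|\phi|_\infty=|G|_\infty/v_h$. The claim follows from $e^{-A/(B+B')}\le e^{-A/(2B)}+e^{-A/(2B')}$ and the condition on $\varpi_1$.

For $g=\pi$, let $\phi(t,x)=H_{h_1}(t_0-t)K_{h_2}(x_0-x)$ and $\rho(dt)=dt/T$. The measures $\PP^N$ and $\bP$ are equivalent, so they define the same stochastic integrals. The $k$-th coordinate of $\widehat\pi_h-\pi_h$ is $I+II$, where
$$I=\int T\phi(t,x)\,b^k(t,x,\mu_t)\,d(\nu^N-\nu),\qquad II=\frac1N\sum_{i=1}^NJ_T^i,$$
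and $J_t^i=\int_0^t\phi(s,X_s^i)(\sigma(s,X_s^i)d\overline B_s^i)^k$. As before, Theorem \ref{thm:main} gives
$$\PP^N(|I|\ge u)\lesssim\exp\Big(-\frac{\kappa_2nu^2}{2T\kappa_3\kappa_5^2|G|_2^2}\Big)+e^{-cnu}.$$
Under $\bP$, the $J^i$ are independent martingales with
$$\langle J^i\rangle_T\le Q^2:=T\sigma_+^2|G|_\infty^2/v_h^2,\qquad\bE\langle J^i\rangle_T\le w:=\sigma_+^2\kappa_3|G|_2^2/v_h.$$
Let $|\lambda|\le1/(2Q)$. The variable $\exp(2\lambda J_T^i-2\lambda^2\langle J^i\rangle_T)$ has mean one, and $e^x\le1+2x$ on $[0,1]$. So the Cauchy--Schwarz inequality gives
$$\bE e^{\lambda J_T^i}\le\big(\bE e^{2\lambda^2\langle J^i\rangle_T}\big)^{1/2}\le(1+4\lambda^2w)^{1/2}\le e^{2\lambda^2w}.$$
With $\lambda=\min(u/(4w),1/(2Q))$, Chernoff's bound yields $\bP(|II|\ge u)\le2e^{-N\lambda u/2}$. By \eqref{eq:transfer} and $\theta=2\kappa_2$,
$$\PP^N(|II|\ge u)\lesssim\exp\Big(-\frac{\kappa_2nu^2}{4\sigma_+^2\kappa_3|G|_2^2}\Big)+e^{-cnu}.$$
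Use both bounds at the level $u/(2\sqrt d)$ and sum over $k$. The condition on $\varpi_2$ then gives \eqref{eq:dev}.

\smallskip
\noindent{\it Step 2: Uniformity over the grid.} We drop $g$ from $\mathcal B_h,\mathsf V_h,\mathsf A_h$, and set
$$\mathsf R=\max_{h\in\mathcal H_g}\big\{4|\widehat g_h-g_h|^2-\mathsf V_h\big\}_+.$$
By \eqref{eq:dev} with $u=\sqrt z/2$,
$$\E_{\PP^N}\mathsf R\lesssim\sum_{h\in\mathcal H_g}\int_{\mathsf V_h}^\infty\big(N^{-2z/\mathsf V_h}+e^{-cn\sqrt z/2}\big)dz\lesssim N^{-1}.$$
Indeed each integral is $\lesssim N^{-2}$, since $n\ge1$, $\mathsf V_h\lesssim1$ and $n\sqrt{\mathsf V_h}\gtrsim(\log N)^{3/2}$.

\smallskip
\noindent{\it Step 3: Selection of the bandwidth.} This is the usual argument of \cite{GL08,GL11}. Fix $h\in\mathcal H_g$. Inserting $g_h$, $g(t_0,x_0)$ and $g_{h'}$ between $\widehat g_h$ and $\widehat g_{h'}$ shows that $\mathsf A_h\le8\mathcal B_h^2+2\mathsf R$. As $h$ and $\widehat h$ are comparable,
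$$|\widehat g_{\widehat h}-\widehat g_h|^2\le(\mathsf A_h+\mathsf V_h)+(\mathsf A_{\widehat h}+\mathsf V_{\widehat h})\le2(\mathsf A_h+\mathsf V_h).$$
Also $|\widehat g_h-g(t_0,x_0)|^2\le2\mathcal B_h^2+\frac12(\mathsf V_h+\mathsf R)$. Hence
$$|\widehat g_{\rm GL}-g(t_0,x_0)|^2\le36\mathcal B_h^2+5\mathsf V_h+9\mathsf R.$$
Since $N^{-1}\lesssim\mathsf V_h$, Step 2 gives $\E_{\PP^N}|\widehat g_{\rm GL}-g(t_0,x_0)|^2\lesssim\mathcal O(g)$ for $g=\mu$ and for $g=\pi$. Finally, $\varpi_3\le\mu_{t_0}(x_0)$ implies
$$|\widehat b_{\rm GL}-b(t_0,x_0,\mu_{t_0})|\le\varpi_3^{-1}\big(|\widehat\pi_{\rm GL}-\pi(t_0,x_0)|+\kappa_5|\widehat\mu_{\rm GL}-\mu_{t_0}(x_0)|\big),$$
and the corollary follows.\qed

\section{Appendix}

\subsection*{Proof of Lemma \ref{lem:moment}}
Let
$$S=|X_0^1|+b_0T+\sup_{t\le T}\Big|\int_0^t\sigma(s,X_s^1)\,d\overline B_s^1\Big|.$$
Each coordinate of the stochastic integral has bracket at most $\sigma_+^2T$. By the exponential martingale inequality \cite[Chapter IV]{RY}, the supremum of its absolute value exceeds $u$ with probability at most $2e^{-u^2/(2\sigma_+^2T)}$. With Assumption \ref{ass:init}, this gives $\sg S\lesssim1$. By \eqref{eq:lip} and $\W(\mu_s,\delta_0)=\bE|X_s^1|$,
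$$|X_t^1|\le S+L\int_0^t\big(|X_s^1|+\bE|X_s^1|\big)ds.$$
Gr\"onwall's lemma, applied to the expectations, gives $\bE|X_t^1|\le e^{2LT}\bE S$. Applied again, pathwise, it gives $|X_t^1|\le e^{LT}(S+LTe^{2LT}\bE S)$. The lemma follows.\qed

\begin{thebibliography}{99}

\bibitem{BPZ}
D.~Belomestny, M.~Podolskij and S.-Y. Zhou.
On nonparametric estimation of the interaction function in particle system models.
arXiv:2402.14419, 2024.

\bibitem{CD}
R.~Carmona and F.~Delarue.
{\em Probabilistic Theory of Mean Field Games with Applications I}.
Springer, 2018.

\bibitem{CST}
J.-F. Chassagneux, L.~Szpruch and A.~Tse.
Weak quantitative propagation of chaos via differential calculus on the space of measures.
arXiv:1901.02556, 2019.

\bibitem{CLRW}
F.~Chen, Y.~Lin, Z.~Ren and S.~Wang.
Uniform-in-time propagation of chaos for kinetic mean field Langevin dynamics.
arXiv:2307.02168, 2023.

\bibitem{DLR}
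F.~Delarue, D.~Lacker and K.~Ramanan.
From the master equation to mean field game limit theory: a central limit theorem.
{\em Electron. J. Probab.}, 24, 2019.

\bibitem{DM}
F.~Delarue and S.~Menozzi.
Density estimates for a random noise propagating through a chain of differential equations.
{\em J. Funct. Anal.}, 259:1577--1630, 2010.

\bibitem{DMH}
L.~Della Maestra and M.~Hoffmann.
Nonparametric estimation for interacting particle systems: McKean--Vlasov models.
arXiv:2011.03762, 2020.

\bibitem{FH}
C.~Fonte Sanchez and M.~Hoffmann.
Statistical estimation of a mean-field FitzHugh--Nagumo model.
arXiv:2501.04257, 2025.

\bibitem{FG}
N.~Fournier and A.~Guillin.
On the rate of convergence in Wasserstein distance of the empirical measure.
{\em Probab. Theory Related Fields}, 162:707--738, 2015.

\bibitem{Ga}
J.~G\"artner.
On the McKean--Vlasov limit for interacting diffusions.
{\em Math. Nachr.}, 137:197--248, 1988.

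\bibitem{GL08}
A.~Goldenshluger and O.~Lepski.
Universal pointwise selection rule in multivariate function estimation.
{\em Bernoulli}, 14:1150--1190, 2008.

\bibitem{GL11}
A.~Goldenshluger and O.~Lepski.
Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality.
{\em Ann. Statist.}, 39:1608--1632, 2011.

\bibitem{Gr}
L.~Gross.
Logarithmic Sobolev inequalities.
{\em Amer. J. Math.}, 97:1061--1083, 1975.

\bibitem{HZZ}
Z.~Hao, X.~Zhang and X.~Zhao.
Quantitative propagation of chaos and fluctuations for kinetic McKean--Vlasov SDEs with singular interaction kernels.
arXiv:2607.13379, 2026.

\bibitem{HR}
E.~Hess-Childs and K.~Rowan.
Higher-order propagation of chaos in $L^2$ for interacting diffusions.
arXiv:2310.09654, 2023.

\bibitem{HL}
M.~Hoffmann and Y.~Liu.
A statistical approach for simulating the density solution of a McKean--Vlasov equation.
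arXiv:2305.06876, 2023.

\bibitem{JW}
P.-E. Jabin and Z.~Wang.
Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels.
{\em Invent. Math.}, 214:523--591, 2018.

\bibitem{Ja}
J.-F. Jabir.
Rate of propagation of chaos for diffusive stochastic particle systems via Girsanov transformation.
arXiv:1907.09096, 2019.

\bibitem{Ko}
A.~Kontorovich.
Concentration in unbounded metric spaces and algorithmic stability.
In {\em Proceedings of the 31st International Conference on Machine Learning}, 2014.

\bibitem{La}
D.~Lacker.
On a strong form of propagation of chaos for McKean--Vlasov equations.
{\em Electron. Commun. Probab.}, 23, Paper No. 45, 2018.

\bibitem{LS}
R.~S. Liptser and A.~N. Shiryaev.
{\em Statistics of Random Processes I}.
Springer, second edition, 2001.

\bibitem{Ma}
P.~Massart.
{\em Concentration Inequalities and Model Selection}.
Springer, 2007.

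\bibitem{MPZ}
S.~Menozzi, A.~Pesce and X.~Zhang.
Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift.
{\em J. Differential Equations}, 272:330--369, 2021.

\bibitem{NPK}
O.~Nash, G.~A. Pavliotis and N.~Kantas.
Likelihood-based inference for multi-species stochastic interacting particle systems.
arXiv:2612.03975, 2026.

\bibitem{RY}
D.~Revuz and M.~Yor.
{\em Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem{Ve}
R.~Vershynin.
{\em High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem{Zh}
M.~S. Zhang.
Sharp propagation of chaos in R\'enyi divergence.
arXiv:2601.10076, 2026.

\end{thebibliography}

\end{document}
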